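# Artin–Hasse Exponentials and Permutation Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sobaje, using a formula of Deligne, attached an Artin–Hasse exponential $\mathfrak u\to U$ over $\mathbb Z_{(p)}$ to one particular lift of the $[p]$-mapping of a simple group. We prove that for every split reductive group and every equivariant lift, this series is integral on the whole formal neighborhood of the nilpotent cone, and identifies it with the formal neighborhood of the unipotent variety. A lift exists exactly when $p$ is pretty good. Over an arbitrary field of characteristic $p$, we show that such an exponential exists if and only if the $p$-local cocharacter lattice is a summand of a permutation module for the Weyl and Galois actions. We also determine which groups in separably good characteristic have a generalized exponential map over their field of definition. One application is a scheme-theoretic description of infinitesimal one-parameter subgroups.

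## 1. Introduction

*Notation.* Fix a prime $p$, put $A=\mathbb Z_{(p)}$, and let $\Bbbk$ be an algebraically closed field of characteristic $p$. Let $G$ be a pinned split reductive group over $A$, with maximal torus $T$, Borel subgroup $B=TU$, roots $\Phi$ and Weyl group $W$. The character and cocharacter lattices of $T$ are $M$ and $L$. We allow a finite group $\Delta$ of pinned automorphisms of $G$, possibly trivial, and set $\Gamma=W\rtimes\Delta$. The group scheme of Witt vectors of length $n$ is $\mathcal W_n$.

The nilpotent and unipotent varieties are $\mathcal N$ and $\mathcal U$. For a ring $R$, let $\widehat{\mathcal N}(R)\subseteq\mathfrak g_R$ and $\widehat{\mathcal U}(R)\subseteq G(R)$ consist of the elements that are nilpotent, respectively unipotent, at every point of $\operatorname{Spec}R$. These functors are the formal completions of $\mathfrak g$ along $\mathcal N$ and of $G$ along $\mathcal U$. The completions at the origin are written $\widehat{\mathfrak g}$ and $\widehat G$.

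### 1.1.

Let $H$ be a connected reductive group over a field $k$ of characteristic $p$. The prime $p$ is *separably good* if it is good and does not divide the order of the fundamental group of the derived group. In that case there are $H$-equivariant isomorphisms $\phi:\mathcal N\to\mathcal U$, called Springer isomorphisms [Sp2], [C1]. Following [So3], such a $\phi$ is a *generalized exponential map* if, whenever $X\in\mathcal N(\bar k)$ and $n$ is minimal with $X^{[p^n]}=0$, the formula

$$\phi_X(a_0,\dots,a_{n-1})=\phi(a_0X)\,\phi(a_1X^{[p]})\cdots\phi(a_{n-1}X^{[p^{n-1}]})\tag{1}$$

defines a closed embedding of groups $\mathcal W_n\to H_{\bar k}$.

By a *lift* we mean a $G$-equivariant morphism $m:\mathfrak g\to\mathfrak g$ over $A$ that is homogeneous of degree $p$ and reduces modulo $p$ to the $[p]$-mapping. Write $m^i$ for its $i$-th iterate, and consider the series, a priori defined over $\mathbb Q$,

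$$E_m(X)=\exp\Big(X+\frac{m(X)}p+\frac{m^2(X)}{p^2}+\cdots\Big).$$

In [So3] a lift is built from the natural or adjoint representation of a simple group. The main theorem there states that, for this lift, $E_m$ gives an isomorphism $\mathfrak u\to U$ over $A$ whose reduction extends to a generalized exponential map. In exceptional types the proof uses the numerical fact that $p^2$ exceeds the Coxeter number, so that only two terms of the sum survive.

On $\widehat{\mathcal N}$ there is no such bound on the number of terms, even for a torus. We show that the theorem nevertheless holds there, and we find the exact hypotheses under which it does.

### 1.2. Statement of main results

An $A\Gamma$-module is *$p$-permutation* if it is a direct summand of $A[\Omega]$ for a finite $\Gamma$-set $\Omega$. The prime $p$ is *pretty good* [H] if $M/\mathbb Z\Phi'$ and $L/\mathbb Z\Phi'^\vee$ have no $p$-torsion for every subset $\Phi'\subseteq\Phi$. A *quasi-logarithm* [KV] is an equivariant morphism $\lambda:G\to\mathfrak g$ with $\lambda(1)=0$ and $d\lambda_1=\mathrm{id}$.

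**Theorem A.** *The following are equivalent.*

*(a) $L_A=L\otimes A$ is a $p$-permutation $\Gamma$-module.*

*(b) There is a $\Delta$-equivariant lift.*

*(c) There is a $\Delta$-equivariant quasi-logarithm over $A$.*

*(d) There is a $(G\rtimes\Delta)$-equivariant isomorphism of formal schemes $\widehat{\mathfrak g}_\Bbbk\cong\widehat G_\Bbbk$.*

*For $\Delta=1$, these conditions hold if and only if $p$ is pretty good for $G$.*

The next statement is our main theorem.

**Theorem B.** *Let $m$ be any lift. Then $E_m$ has coefficients in $A$ and defines a $G$-equivariant isomorphism*
$$E_m:\widehat{\mathcal N}\xrightarrow{\ \sim\ }\widehat{\mathcal U}$$
*over $A$, which restricts to an isomorphism $\mathfrak u\to U$. If $R$ is an $A$-algebra and $X\in\widehat{\mathcal N}(R)$, then $m^n(X)=0$ for some $n$, and for every such $n$ the map*
$$(a_0,\dots,a_{n-1})\longmapsto\prod_iE_m\big(a_i\,m^i(X)\big)$$
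*is a homomorphism $\mathcal W_{n,R}\to G_R$.*

Return to $H$ over $k$. A *thickened exponential map* is an $H$-equivariant isomorphism $\phi:\widehat{\mathcal N}\to\widehat{\mathcal U}$ with $\phi(0)=1$ and $d\phi_0=\mathrm{id}$, such that (1) is a homomorphism for every $k$-algebra $R$ and every $X\in\mathfrak h_R$ with $X^{[p^n]}=0$. Its restriction to $\mathcal N$ is a generalized exponential map (Lemma 2.4.1).

**Theorem C.** *Let $H$ be a connected reductive group over any field $k$ of characteristic $p$. Let $G$ be its split form over $A$, and let $\Delta$ be the image of the Galois action on the based root datum.*

*(i) $H$ has a thickened exponential map over $k$ if and only if $L_A$ is a $p$-permutation $\Gamma$-module.*

*(ii) Suppose that $p$ is separably good. Then $H$ has a generalized exponential map over $k$ if and only if either $p\ne2$, or no absolutely simple factor of $H$ is of outer type $A_\ell$ with $\ell\ge4$.*

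Here the absolutely simple factors are the groups $H'$ in the decomposition of the simply connected cover of the derived group into Weil restrictions $R_{k'/k}H'$. For instance, $SU_5$ over $\mathbb F_2$ has Springer isomorphisms but no generalized exponential map.

### 1.3. Other results and relation to previous work

**1.3.1. Springer isomorphisms.** Generalized exponential maps over $\Bbbk$ were first obtained in [So2], and the use of the Artin–Hasse series for this purpose goes back to McNinch [M]. The formula for $E_m$ is credited in [So3] to Deligne. Theorem B contains the main theorem of [So3]; for $SL_N$ with $p\mid N$ one applies it to $GL_N$. The lift in [So3] is constructed for $SL_N$ only when $p\nmid N$, and Theorem A shows that no lift exists on all of $\mathfrak{sl}_N$ otherwise.

Cotner [C1] constructs Springer isomorphisms between the nilpotent and unipotent schemes over arbitrary affine bases, without imposing (1). He also singles out type $A$ in characteristic $2$ and $D_4$ in characteristic $3$ as the delicate cases for descent. The hypothesis in Theorem C(ii) is needed for any Springer isomorphism to exist. In bad characteristic a regular unipotent element lies outside the identity component of its centralizer [Sp1], and inseparable covers are treated in [C2].

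**1.3.2. Quasi-logarithms.** Sufficient conditions for (c), in very good characteristic, appear in [BR], [KV] and [BKV, Appendix C]. Theorem A gives a necessary and sufficient one. The link between (b) and (d) is close in spirit to Mundinger's formula for the first differential of the Hochschild–Kostant–Rosenberg spectral sequence [Mu], which we do not use.

**1.3.3. Infinitesimal subgroups.** Let $\mathcal W_{n,r}$ be the $r$-th Frobenius kernel of $\mathcal W_n$, so that $\mathcal W_{1,r}=\mathbb G_{a(r)}$. In Section 6 we prove, for split $H$ in pretty good characteristic, an isomorphism of *schemes*
$$\underline{\operatorname{Hom}}(\mathcal W_{n,r},H)\cong\{(X_0,\dots,X_{r-1})\in\mathfrak h^r:\ [X_i,X_j]=0,\ X_i^{[p^n]}=0\}.$$
For $n=1$ this was known for groups of exponential type [SFB], and as a bijection on $\Bbbk$-points in pretty good characteristic [So1]. The passage to $\widehat{\mathcal N}$ is essential here, because the scheme $X^{[p]}=0$ is not contained in $\mathcal N$, already for $\mathbb G_m$. We do not claim that the hypothesis on $p$ is necessary for this application.

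## 2. Preliminaries

In 2.1–2.3 we work over a base $K$ that is either $A$ or a field over $A$. Fix a closed embedding $\rho:G\to SL(V)$ over $A$. Then $G$ is closed in $\operatorname{End}(V)$.

### 2.1. Formal neighborhoods

Let $c_1,\dots,c_d$ be the non-leading coefficients of the characteristic polynomial of $d\rho(X)$. Then $\widehat{\mathcal N}$ is the completion of $\mathfrak g$ along the ideal $(c_1,\dots,c_d)$. The same description applies to $\widehat{\mathcal U}$, using $\rho(g)-1$.

Over an algebraically closed field, an element is nilpotent, or unipotent, exactly when the closure of its orbit contains the origin. Equivariant morphisms that preserve origins therefore preserve these conditions.

**Lemma 2.1.1.** *A morphism from $\widehat{\mathcal N}$ (respectively $\widehat{\mathcal U}$) to an affine scheme is determined by its restriction to $\widehat{\mathfrak g}$ (respectively $\widehat G$).*

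*Proof.* The ring of functions on either formal scheme is a completion of a regular noetherian ring, so it is regular. The subscheme along which we complete has connected fibers over $K$ and has a section, so it is connected. The ring is therefore a domain. By Krull's intersection theorem it injects into its completion along the origin. ∎

### 2.2. Restriction to a maximal torus

In 2.2 and 2.3 we assume:

$(*)$ *No root lies in $pM$.*

This holds when $p$ is pretty good. Let $(Z,Z_0)$ be either $(\mathfrak g,\mathfrak t)$ or $(G,T)$. The action map $G\times Z_0\to Z$ is dominant on every geometric fiber. Indeed, its differential is surjective at $(1,z)$ when no root is trivial on $z$, and such $z$ exist by $(*)$. So an equivariant morphism from $Z$ to a $G$-module is determined by its restriction to $Z_0$.

**Lemma 2.2.1.** *Let $V'$ be a $G$-module that is finite free over $A$, and let $f:Z_{\mathbb Q}\to V'_{\mathbb Q}$ be equivariant. If $f|_{Z_0}$ is defined over $A$, then so is $f$.*

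*Proof.* Let $j\ge0$ be minimal such that $p^jf$ is defined over $A$. If $j>0$, the reduction of $p^jf$ modulo $p$ is a nonzero equivariant morphism that vanishes on $Z_0$. This is impossible. ∎

**Lemma 2.2.2.** *Every $\Gamma$-equivariant morphism $Z_0\to\mathfrak t$ over $A$ extends uniquely to a $(G\rtimes\Delta)$-equivariant morphism $Z\to\mathfrak g$ over $A$.*

*Proof.* By uniqueness and Lemma 2.2.1, it suffices to find a $G$-equivariant extension over $\mathbb Q$. We may replace $G_{\mathbb Q}$ by a finite cover that is the product of a simply connected group and a torus. Indeed, by uniqueness, an extension on the cover is invariant under translation by the kernel.

We now use Solomon's argument [Sol]. Identify $\mathfrak g$ with $\mathfrak g^*$ equivariantly, so that the given morphism becomes a $W$-invariant $1$-form $\omega$ on $Z_0$. Let $f_1,\dots,f_\ell$ be basic invariants on $Z_0$. In the group case these are the fundamental characters together with a basis of characters of the torus factor.

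Up to an invariant unit, the Jacobian of the $f_i$ is the product of the positive roots, respectively the Weyl denominator. It divides every anti-invariant function. See [Bo, V, §5 and VI, §3] and [St, Lemma 8.2]. Cramer's rule then gives $\omega=\sum h_i\,df_i$ with the $h_i$ regular and invariant.

Invariant functions on $Z_0$ extend to invariant functions on $Z$, by Chevalley's restriction theorem and [St, Theorem 6.1]. With these extensions, and with left-trivialized differentials, $\sum h_i\,df_i$ is the required morphism. ∎

### 2.3. A convergence result

**Lemma 2.3.1.** *Let $V'$ be as above. For $j\ge0$, let $f_j:\mathfrak g_K\to V'_K$ be equivariant and homogeneous of degree $j$. If $X\in\widehat{\mathcal N}(R)$, then $f_j(X)=0$ for all large $j$.*

*Proof.* Let $C$ be the graded module of equivariant morphisms $\mathfrak g_K\to V'_K$ over the noetherian ring $S=K[c_1,\dots,c_d]$. Restriction embeds $C$ in $K[\mathfrak t]\otimes V'$. The algebra $K[\mathfrak t]$ is generated by the weights of $V$. These are roots of the characteristic polynomial, so $K[\mathfrak t]$ is finite over $S$.

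Hence $C$ is finitely generated over $S$. For every $e$, it follows that $C_j\subseteq(c_1,\dots,c_d)^eC$ for all large $j$. The $c_i(X)$ are nilpotent, and the lemma follows. ∎

**Corollary 2.3.2.** *An equivariant morphism $f$ from $\widehat{\mathfrak g}$ to $\widehat{\mathfrak g}$ (respectively $\widehat G$) extends uniquely to an equivariant morphism from $\widehat{\mathcal N}$ to $\widehat{\mathcal N}$ (respectively $\widehat{\mathcal U}$). In the first case, if $df_0=\mathrm{id}$, the extension is an automorphism.*

*Proof.* Let $X\in\widehat{\mathcal N}(R)$. Apply Lemma 2.3.1 to the homogeneous components of $f$, or of $\rho\circ f$. It shows that the $R[[t]]$-point $f(tX)$ is an $R[t]$-point of $\mathfrak g$ or $G$. Define $f(X)$ by setting $t=1$. By 2.1, the result is nilpotent, respectively unipotent, at every point, and the extension is unique.

For the last statement, extend the formal inverse of $f$ and use Lemma 2.1.1. ∎

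### 2.4. Witt vectors

Let $H$ be reductive over a field of characteristic $p$. In $\mathcal W_n(\mathbb F_p)$ we have $p\cdot(1,0,0,\dots)=(0,1,0,\dots)$. So whenever (1) is a homomorphism,

$$\phi(X^{[p]})=\phi(X)^p.\tag{2}$$

**Lemma 2.4.1.** *Let $\phi$ be a Springer isomorphism, let $X\in\mathcal N(\bar k)$, and let $n$ be minimal with $X^{[p^n]}=0$. If $\phi_X$ is a homomorphism, then it is a closed embedding.*

*Proof.* The elements $X,\dots,X^{[p^{n-1}]}$ are linearly independent, and their span lies in $\mathcal N$. Hence $d\phi_X$ is injective. If the kernel had a nonzero point, some multiple of that point would be $(0,\dots,0,b)$ with $b\neq0$. Then $\phi(bX^{[p^{n-1}]})=1$, contradicting the injectivity of $\phi$. ∎

## 3. Tori and Permutation Lattices

Choose a basis $z_1,\dots,z_\ell$ of $M$, and let $x_i=dz_i$ be the corresponding coordinates on $\mathfrak t=L_A$. In these coordinates the $[p]$-mapping is $x_i\mapsto x_i^p$.

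### 3.1. Integrality for tori

The following is a form of Dwork's lemma [Dw].

**Lemma 3.1.1.** *If $m:\mathfrak t\to\mathfrak t$ is a lift for the torus $T$, then $E_m$ is an isomorphism $\widehat{\mathfrak t}\to\widehat T$ over $A$.*

*Proof.* Put $f=z_i\circ E_m$, with homogeneous components $f_j$. By the definition of $E_m$,
$$f^p=\exp(px_i)\cdot m^*f.$$
Moreover $\exp(px_i)\in1+pA[[x]]$, and $m^*g\equiv g^p\pmod p$ for all $g\in A[x]$.

Suppose that $g=1+f_1+\dots+f_{j-1}$ has coefficients in $A$. Since $m^*$ multiplies degrees by $p$, comparison of the terms of degree $j$ gives
$$pf_j=\big(\exp(px_i)\,m^*g-g^p\big)_j\in pA[x].$$
By induction $f$ is integral. As $E_m$ has differential the identity, it is an isomorphism. ∎

### 3.2. The converse

**Proposition 3.2.1.** *If there is a $\Gamma$-equivariant isomorphism $e:\widehat{\mathfrak t}_\Bbbk\to\widehat T_\Bbbk$, then $L_A$ is a $p$-permutation $\Gamma$-module.*

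*Proof.* Put $\bar L=L/pL$. We regard it also as a finite $\Gamma$-set, and let $\mathrm{ev}:\mathbb F_p[\bar L]\to\bar L$ be the linear map $[v]\mapsto v$.

*Step 1: $\mathrm{ev}$ lifts to a $\Gamma$-map $\tau:\mathbb Z[\bar L]\to L$.* Let $\Gamma'\le\Gamma$. The fixed scheme of $\Gamma'$ in $\mathfrak t_\Bbbk$ is a linear subspace. Because of $e$, the fixed scheme in $T_\Bbbk$ is then smooth at the identity.

That fixed scheme is diagonalizable, with character group the coinvariants $M_{\Gamma'}$. So $M_{\Gamma'}$ has no $p$-torsion, and the map
$$L^{\Gamma'}=\operatorname{Hom}(M_{\Gamma'},\mathbb Z)\longrightarrow\operatorname{Hom}(M_{\Gamma'},\mathbb F_p)=\bar L^{\Gamma'}$$
is onto. Lifting one point of each orbit in $\bar L$ to a vector fixed by its stabilizer defines $\tau$.

*Step 2: there is a homogeneous $D\in\mathbb F_p[x]^\Gamma$ of degree $\ell(p-1)$ in which $(x_1\cdots x_\ell)^{p-1}$ has coefficient $1$.* Write
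$$e^*\Big(\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_\ell}{z_\ell}\Big)=J\,dx_1\wedge\dots\wedge dx_\ell,\qquad J=\sum_\nu J_\nu x^\nu\in\Bbbk[[x]]^\times.$$
The group $\Gamma$ acts on both volume forms by the determinant, so $J$ is invariant.

The Cartier operator fixes products of logarithmic forms. On forms of top degree it is given by
$$\sum_\nu J_\nu x^\nu\,dx\longmapsto\sum_\nu J_{p\nu+(p-1,\dots,p-1)}^{1/p}\,x^\nu\,dx$$
(see [BK, §1.3]). Hence $J_{(p-1,\dots,p-1)}=J_0^p\neq0$. Take the component of $J$ of degree $\ell(p-1)$, and apply to its coefficients an $\mathbb F_p$-linear map $\Bbbk\to\mathbb F_p$ that sends $J_0^p$ to $1$. The result is $D$.

*Step 3: $\mathrm{ev}$ has a $\Gamma$-linear section.* For $y\in\bar L$ let $\partial_y$ be the derivative in the direction $y$, and put
$$s(y)=(-1)^{\ell+1}\sum_{v\in\bar L}(\partial_yD)(v)\,[v].$$
This is linear in $y$, and it is equivariant because $D$ is invariant. The $(i,j)$ entry of $\mathrm{ev}\circ s$ is
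$$(-1)^{\ell+1}\sum_{v\in\bar L}\Big(x_i\frac{\partial D}{\partial x_j}\Big)(v).$$

The sum of a monomial over $\mathbb F_p^\ell$ vanishes unless every exponent is a positive multiple of $p-1$. In degree $\ell(p-1)$ this leaves only $(x_1\cdots x_\ell)^{p-1}$, whose sum is $(-1)^\ell$. The coefficient of this monomial in $x_i\,\partial D/\partial x_j$ is $p-1=-1$ if $i=j$. It is $0$ if $i\ne j$, since it then arises by differentiating $x_j^p$. Thus $\mathrm{ev}\circ s=\mathrm{id}$.

*Step 4: lifting the section.* The endomorphism ring of a permutation module has a basis indexed by orbits on pairs. Therefore $\operatorname{End}_\Gamma(\mathbb Z_p[\bar L])$ reduces modulo $p$ to $\operatorname{End}_\Gamma(\mathbb F_p[\bar L])$, and the idempotent $s\circ\mathrm{ev}$ lifts to an idempotent $\epsilon$.

The map $\tau:\epsilon\,\mathbb Z_p[\bar L]\to L\otimes\mathbb Z_p$ is an isomorphism modulo $p$, hence an isomorphism. So $\tau$ has an equivariant section over $\mathbb Z_p$. This section lies in $\operatorname{Hom}_\Gamma(L,\mathbb Z[\bar L])\otimes\mathbb Z_p$, so it is congruent modulo $p$ to a $\Gamma$-map $s':L\to\mathbb Z[\bar L]$. Then $\tau s'$ is invertible over $A$, and $L_A$ is a summand of $A[\bar L]$. ∎

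### 3.3. Pretty good primes

**Proposition 3.3.1.** *$L_A$ is a $p$-permutation $W$-module if and only if $p$ is pretty good.*

*Proof.* Suppose that $L_A$ is $p$-permutation. Then so is its dual $M_A$, and the coinvariants of both under any subgroup are torsion free. Let $W'$ be generated by the reflections in $\Phi'\subseteq\Phi$. The kernel of $M\to M_{W'}$ lies between $2\mathbb Z\Phi'$ and $\mathbb Z\Phi'$. So $M/\mathbb Z\Phi'$ is the quotient of $M_{W'}$ by a finite subgroup, and has no $p$-torsion. The same argument applies to $L$.

Conversely, let $p$ be pretty good, hence good. Put $Q=A\Phi^\vee$ and $P=\operatorname{Hom}(\mathbb Z\Phi,A)$. The natural map $Q\to P$ factors as
$$Q\to L_A\to P,$$
with the first arrow a split injection of $A$-modules and the second a surjection. A second factorization $Q\to L'\to P$ of this kind is obtained by summing over the irreducible components of $\Phi$. For type $A_{N-1}$ we take the cocharacter lattice $A^N$ of $GL_N$. For every other type we take the $A$-span of the coroots, which equals the corresponding part of $P$.

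There is a linear map $f:L_A\to L'$ compatible with the maps from $Q$ and to $P$. To find it, lift $L_A\to P$ to $L'$, and then correct the lift on the summand $Q$ by a map into $\ker(L'\to P)$. Such an $f$ is $W$-equivariant, since $s_\alpha y=y-\langle\alpha,y\rangle\alpha^\vee$. In the same way we obtain $f':L'\to L_A$.

The map $1-f'f$ factors through $L_A/Q$, which is free with trivial action. So $L_A$ is a summand of $L'\oplus L_A/Q$, and it remains to consider the components of $L'$.

- In type $A$ the component is a permutation module.
- In types $B$, $C$ and $D$ it is $A^\ell$ with a signed permutation action. Since $p$ is odd, it is a summand of the permutation module on the signed basis vectors.
- In exceptional types, with Coxeter number $h$, we have $\sum_{\alpha}\langle\alpha,y\rangle\alpha^\vee=2hy$, by Schur's lemma and a comparison of traces. Here $2h\in\{12,24,36,60\}$ is divisible only by bad primes, so the component is a summand of the permutation module on its roots. ∎

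## 4. The Artin–Hasse Exponential

### 4.1. Proof of Theorem A

Assume (a). By Proposition 3.3.1, $p$ is pretty good, so $(*)$ holds. There are equivariant families $\chi_\omega\in M_A$ and $y_\omega\in L_A$, indexed by a finite $\Gamma$-set, with $\sum_\omega\langle\chi_\omega,y\rangle y_\omega=y$ for all $y$. After rescaling by an integer prime to $p$, we may assume that $\chi_\omega\in M$. For $y\in\mathfrak t$ and $g\in T$ define
$$m(y)=\sum_\omega d\chi_\omega(y)^p\,y_\omega,\qquad\lambda(g)=\sum_\omega\big(\chi_\omega(g)-1\big)\,y_\omega.$$

Lemma 2.2.2 extends these to $(G\rtimes\Delta)$-equivariant morphisms on $\mathfrak g$ and on $G$. The extension $m$ is homogeneous of degree $p$, by uniqueness. In characteristic $p$ we have $d\chi(y^{[p]})=d\chi(y)^p$, so $m$ agrees with the $[p]$-mapping on $\mathfrak t$, and hence on $\mathfrak g$. Likewise $\lambda(1)=0$, and $d\lambda_1$ is the identity on $\mathfrak t$, hence on $\mathfrak g$. This proves (b) and (c).

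Condition (c) implies (d) by the formal inverse function theorem.

The fixed schemes of $T$ in $\mathfrak g$ and $G$ are $\mathfrak t$ and $T$. An isomorphism as in (d) therefore restricts to a $\Gamma$-equivariant isomorphism $\widehat{\mathfrak t}_\Bbbk\cong\widehat T_\Bbbk$. A lift as in (b) restricts to a $\Gamma$-equivariant lift for $T$, which also gives such an isomorphism, by Lemma 3.1.1. In both cases (a) follows from Proposition 3.2.1.

The last assertion is Proposition 3.3.1. ∎

### 4.2. Proof of Theorem B

By Theorem A, the existence of $m$ implies that $(*)$ holds and that $G$ has a quasi-logarithm $\lambda$ over $A$. Write $E=E_m$.

*Integrality.* The homogeneous components of $\rho\circ E$ are equivariant morphisms $\mathfrak g_{\mathbb Q}\to\operatorname{End}(V)_{\mathbb Q}$. Their restrictions to $\mathfrak t$ are defined over $A$, by Lemma 3.1.1. So they are themselves defined over $A$, by Lemma 2.2.1.

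The equations of $G$ in $\operatorname{End}(V)$ hold for $E$ over $\mathbb Q$, and hence over $A$. Thus $E$ is an equivariant morphism $\widehat{\mathfrak g}\to\widehat G$ over $A$, with differential the identity. By Corollary 2.3.2 it extends to $\widehat{\mathcal N}\to\widehat{\mathcal U}$.

*Invertibility.* The map $\lambda$ sends $\widehat{\mathcal U}$ to $\widehat{\mathcal N}$, and $\lambda E$ is an automorphism of $\widehat{\mathcal N}$ by Corollary 2.3.2. So $\Lambda=(\lambda E)^{-1}\lambda$ is a left inverse of $E$. Since $E:\widehat{\mathfrak g}\to\widehat G$ is an isomorphism, $E\Lambda$ is the identity on $\widehat G$. By Lemma 2.1.1 it is the identity on $\widehat{\mathcal U}$.

*Restriction to $\mathfrak u$.* Let $\theta$ be a strictly dominant cocharacter. The points of $\mathfrak u$ and of $U$ are those whose orbit map under $\theta$ extends over $\mathbb A^1$, with the origin as its value at $0$. These extensions stay in $\mathfrak u$ and $U$. Both $E$ and $\Lambda$ therefore preserve this condition.

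*Witt vectors.* The morphisms $X\mapsto[m^i(X),m^j(X)]$ are equivariant and vanish on $\mathfrak t$, so they vanish. For indeterminates $a=(a_0,a_1,\dots)$, we obtain an identity of power series in $X$ over $\mathbb Q[a]$:
$$\prod_{i\ge0}E\big(a_im^i(X)\big)=\exp\Big(\sum_{j\ge0}w_j(a)\,\frac{m^j(X)}{p^j}\Big),\qquad w_j(a)=\sum_{i\le j}p^ia_i^{p^{j-i}}.$$
The $w_j$ are the ghost components, which are additive for Witt vector addition. So the left side turns Witt addition into multiplication. As it has coefficients in $A[a]$, this is an identity over $A$.

Now let $X\in\widehat{\mathcal N}(R)$. Lemma 2.3.1 shows that $m^n(X)=0$ for large $n$. For any such $n$, substitute $tX$ in the identity just proved. Only the factors with $i<n$ remain, and they are polynomial in $t$. Setting $t=1$ gives the homomorphism $\mathcal W_{n,R}\to G_R$. ∎

**Remark 4.2.1.** If $m$ commutes with $\Delta$, so does $E_m$. By descent, Theorem B then holds for every twist of $G$ by a $(G^{\mathrm{ad}}\rtimes\Delta)$-torsor over any $A$-scheme. In particular it holds for all inner forms when $p$ is pretty good.

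## 5. Exponential Maps Over an Arbitrary Field

Let $H$, $G$ and $\Delta$ be as in Theorem C, and let $k_s$ be a separable closure of $k$. Identify $H_{k_s}$ with $G_{k_s}$. An element $\sigma$ of the Galois group then acts as $g_\sigma\delta_\sigma\sigma$, with $g_\sigma\in G^{\mathrm{ad}}(k_s)$ and $\delta_\sigma\in\Delta$. So a $G$-equivariant map $\phi$ over $k_s$ descends to $H$ if and only if

$${}^{\delta_\sigma\sigma}\phi=\phi\quad\text{for all }\sigma.\tag{3}$$

### 5.1. Proof of Theorem C(i)

If $L_A$ is $p$-permutation, choose a $\Delta$-equivariant lift $m$. By Theorem B, the reduction of $E_m$ modulo $p$ is a thickened exponential map for $G$. It satisfies (3).

Conversely, let $\phi$ be a thickened exponential map for $H$. Over $k_s$ it restricts to a $W$-equivariant isomorphism $e:\widehat{\mathfrak t}\to\widehat T$. Put $f_i=z_i\circ e\in k_s[[x]]$. Equation (2) says that
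$$f_i(x_1^p,\dots,x_\ell^p)=f_i(x_1,\dots,x_\ell)^p,$$
so the $f_i$ have coefficients in $\mathbb F_p$. Thus ${}^\sigma e=e$, and (3) shows that $e$ commutes with $\Delta$. Proposition 3.2.1 now applies. ∎

**Corollary 5.1.1.** *A semisimple group $H$ has a thickened exponential map if and only if $p$ is very good and no absolutely simple factor is an outer form of type $A$ with $p=2$ or a triality form of $D_4$ with $p=3$.*

*Proof.* For semisimple groups, pretty good means very good, so we may assume that $p$ is very good. Then $L_A$ is the direct sum of the $A$-spans $Q_i$ of the coroots of the components. It is $p$-permutation exactly when each $Q_i$ is $p$-permutation for its stabilizer in $\Gamma$.

Outside the two listed cases, the stabilizer acts through a group containing the Weyl group of the component with index prime to $p$. Proposition 3.3.1 and averaging then apply.

In the two listed cases, this group contains an element of order $p$ with no nonzero fixed vector. In type $A$ it is $-1$. In type $D_4$ it is multiplication by a primitive cube root of unity on the Hurwitz quaternions. The coinvariants of this element on $Q_i$ are nonzero and torsion, so $Q_i$ is not $p$-permutation. ∎

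### 5.2. Proof of Theorem C(ii)

Since $p$ is separably good, $\mathcal N$ and $\mathcal U$ do not change on passing to the simply connected cover of the derived group. A Springer isomorphism for a product is a product of Springer isomorphisms. Indeed, each component is invariant under the other factors of the group, whose nilpotent elements can be contracted to $0$. By Galois descent we may therefore assume that $H$ is absolutely simple and simply connected.

In type $A_{N-1}$, replace $G$ by $GL_N$, to which $\Delta$ extends. This does not change $\mathcal N$ or $\mathcal U$. Now $p$ is pretty good for $G$, so there is a lift $m$. Write $E=E_m$, and let $h$ be the Coxeter number.

*Case 1: $p\nmid|\Delta|$.* The average of the lifts ${}^\delta m$ is a $\Delta$-equivariant lift. Its exponential satisfies (3), and is a generalized exponential map by Theorem B and Lemma 2.4.1.

The remaining cases are outer type $A_{N-1}$ with $p=2$ and $N\ge3$, and triality $D_4$ with $p=3$.

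*Case 2: $h\le p^2$.* This covers $D_4$, and type $A_{N-1}$ with $N=3,4$. An equivariant homogeneous morphism $\mathfrak g\to\mathfrak g$ of degree at least $h$ vanishes on $\mathfrak u$, because every root has height less than $h$.

Let $C$ be the finite free $A$-module of equivariant morphisms $\mathfrak g\to\mathfrak g$ that are homogeneous of degree $p$. Then $c_\delta=({}^\delta m-m)/p$ is a $1$-cocycle on $\Delta$ with values in $C$. For $c$ in $C$, or in a base change of $C$, put
$$\phi_c(X)=E(X)\,E(c(X)).$$

For $X\in\mathfrak u$ in characteristic $0$, we have $E(X)=\exp(X+m(X)/p)$ and $E(c(X))=\exp(c(X))$. The elements $X$, $m(X)$ and $c(X)$, for all $c$, commute with one another, as one checks on $\mathfrak t$. It follows that
$$
\begin{gathered}
E(c(X))\,E(c'(X))=E\big((c+c')(X)\big),\qquad{}^\delta\phi_c(X)=\phi_{c_\delta+{}^\delta c}(X),\\
\phi_c(a_0X)\,\phi_c(a_1m(X))=E(a_0X)\,E(a_1m(X))\,E(a_0^p\,c(X)),
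\end{gathered}
$$
and that all the factors commute for all values of the parameters. These are identities of morphisms on flat $A$-schemes. They therefore hold on $\mathfrak u$ over $\bar k$, and then on $\mathcal N$ by conjugation.

Let $c\in C\otimes k_s$. The first and third identities, together with Theorem B, show that (1) is a homomorphism for $\phi_c$. The map $E^{-1}\phi_c$ has differential the identity, so $\phi_c$ is a Springer isomorphism by Corollary 2.3.2. Hence $\phi_c$ is a generalized exponential map.

By the additive form of Hilbert's Theorem 90, we can choose $c$ with $c_{\delta_\sigma}+{}^{\delta_\sigma\sigma}c=c$ for all $\sigma$. The second identity then gives (3).

*Case 3: outer type $A_{N-1}$, with $p=2$ and $N\ge5$.* Suppose that $H$ has a generalized exponential map $\phi$. The image of a regular nilpotent matrix commutes with it, and so is a polynomial in it. By density, over $k_s$ we have $\phi(X)=f(X)$ for a unique
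$$f=1+b_1t+b_2t^2+\cdots\in k_s[t]/(t^N),\qquad b_1\neq0.$$
By (2), $f(t^2)=f(t)^2$. Since $N\geq5$, we may compare the coefficients of $t^2$ and $t^4$. This gives $b_1=1$ and $b_2\in\mathbb F_2$.

The outer automorphism is inverse transpose, up to an inner one. It replaces $f(t)$ by
$$f(-t)^{-1}=1+t+(1+b_2)t^2+\cdots.$$
For $\sigma$ with $\delta_\sigma\ne1$, condition (3) thus requires $1+\sigma(b_2)=b_2$. This is impossible for $b_2\in\mathbb F_2$. ∎

## 6. Infinitesimal Witt Subgroups

Let $F$ be the Frobenius endomorphism of $\mathcal W_n$, which raises each coordinate to the $p$-th power. The induction below follows the pattern of [SFB] and [So1]. Theorem B allows it to be carried out over every ring.

**Theorem 6.0.1.** *Suppose that $H$ has a thickened exponential map $\phi$, as it does when $H$ is split and $p$ is pretty good. For all $n,r\geq1$ and every $k$-algebra $R$, the rule*
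$$(X_0,\dots,X_{r-1})\longmapsto\prod_i\phi_{X_i}\circ F^i$$
*is a bijection from the set of commuting $r$-tuples in $\mathfrak h_R$ with $X_i^{[p^n]}=0$ onto $\operatorname{Hom}_R(\mathcal W_{n,r},H)$. It is natural in $R$ and $H$-equivariant.*

*Proof.* By equivariance, a point of $H$ that fixes $X$ centralizes the homomorphism $\phi_X$. Suppose that $[X,Y]=0$. The point $1+\varepsilon Y$ over the dual numbers fixes $X$, so it centralizes $\phi_X$. This says that the image of $\phi_X$ fixes $Y$, and hence centralizes $\phi_Y$. The displayed product is therefore a homomorphism.

The Lie algebra of $\mathcal W_n$ has basis $e_0,e_0^{[p]},\dots,e_0^{[p^{n-1}]}$, where $e_0=\partial/\partial a_0$ and $e_0^{[p^n]}=0$. Homomorphisms out of a first Frobenius kernel correspond to homomorphisms of restricted Lie algebras [DG, II, §7]. So $f\mapsto df(e_0)$ identifies $\operatorname{Hom}_R(\mathcal W_{n,1},H)$ with the set of $X$ satisfying $X^{[p^n]}=0$. Since $d\phi_X(e_0)=X$, this settles the case $r=1$.

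Let $r>1$ and $f\in\operatorname{Hom}_R(\mathcal W_{n,r},H)$. Any tuple mapping to $f$ must have $X_0=df(e_0)$, and we define $X_0$ in this way. The source of $f$ is commutative, so the image of $f$ fixes $X_0$ and centralizes $\phi_{X_0}$. The pointwise product $\phi_{X_0}^{-1}f$ is thus a homomorphism, and it is trivial on $\mathcal W_{n,1}$.

The map $F:\mathcal W_{n,r}\to\mathcal W_{n,r-1}$ is faithfully flat with kernel $\mathcal W_{n,1}$. So $\phi_{X_0}^{-1}f=f'\circ F$ for a unique homomorphism $f'$. By induction, $f'$ comes from a unique commuting tuple $(X_1,\dots,X_{r-1})$.

Finally, the image of $\phi_{X_0}$ centralizes $f$ and $\phi_{X_0}$, and hence $f'$. By uniqueness and equivariance it fixes each $X_i$. Differentiating gives $[X_0,X_i]=0$. ∎
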